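\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newenvironment{Proof}[1][Proof]{\par\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}

\newcommand{\act}{\triangleright}
\newcommand{\acs}{\mathbin{\triangleright'}}
\newcommand{\pa}{\partial}
\newcommand{\de}{\delta}
\newcommand{\w}{\omega}
\newcommand{\g}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\nat}[1]{\mathbin{\natural_{#1}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hol}{\mathrm{Hol}}

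\begin{document}

\title{A short construction of the 3-dimensional holonomy Gray functor of a Lie 2-crossed module}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Faria Martins and Picken that a connection with values in a Lie 2-crossed module $\Hc$ has a holonomy which is a smooth strict Gray functor $\Sc_3(M)\to\Cc(\Hc)$. One lemma, deduced from the Poincar\'e homotopy formula, turns a connection on a cube into a connection of the same kind on a cube of one dimension less. Applying it once, twice and three times gives the non-abelian Green theorem, the non-abelian Stokes theorem and invariance under rank-3 homotopy. The calculus of Chen integrals is not needed.
\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification:} {\it 53C29 (primary); 18N20, 70S15 (secondary)}

\section*{Introduction}

This article concerns the 3-dimensional holonomy introduced by Faria Martins and Picken in \cite{FMP}, which continues the theory of parallel transport along paths and surfaces; see \cite{CP,BS,SW,FMP1}. Our aim is a simpler proof of their main theorem, with the same hypotheses and for the same functor.

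The theorem starts from a Lie 2-crossed module
$$\Hc=\big(L\xrightarrow{\de}E\xrightarrow{\pa}G,\act,\{,\}\big)$$
and from forms $\w$, $m$, $\theta$ of degrees $1$, $2$, $3$ on a manifold $M$, with values in the Lie algebras $\fg$, $\fe$, $\fl$. It is assumed that $\pa m$ is the curvature of $\w$ and that $\de\theta$ is the covariant derivative of $m$. The conclusion is that these forms integrate to a smooth strict Gray functor from the thin fundamental Gray 3-groupoid $\Sc_3(M)$ to the Gray 3-groupoid $\Cc(\Hc)$ of $\Hc$ (Theorem \ref{Main}).

The proof in \cite{FMP} derives a variation formula for the holonomy in each of the dimensions one, two and three. It uses Chen's iterated integrals \cite{Ch}, twisted by parallel transport as in \cite{BS}. Its central step is a curvature computation on the path space, in which iterated integrals of length up to three cancel through the axioms of a differential 2-crossed module. For the composition laws it refers to the argument of \cite{FMP1}.

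Here the three variation formulas and the path space computation are replaced by Lemma \ref{Key}. Two observations make this possible. The first is that $\ker\de\to L\to E$ is again a 2-crossed module. Integrating out one coordinate therefore produces data of the type we started with, and one lemma serves in all dimensions. Similarly, one concatenation formula gives all the composition laws. The second is that the Peiffer lifting $\{,\}$ linearises to the off-diagonal block of a representation of $E$ on $\fl\oplus\fe$. In the temporal gauge, the cancellation on the path space then reduces to the usual identity $\nabla^2=\text{curvature}$ for this representation.

The formulas defining the holonomy, and the idea of reading 3-dimensional holonomy as 2-dimensional holonomy for $L\to E$, come from \cite{FMP}. Our treatment of the interchange cells is a shortened form of the two integrations made there. Non-abelian homotopy formulas on a cylinder were used by Voronov \cite{V} to prove a Poincar\'e lemma, and were extended to crossed and 2-crossed modules by Demessie and S\"amann \cite{DS}. Lemma \ref{Key} is a formula of that kind; what we add is its short proof and its iteration. The representation on $\fl\oplus\fe$ restates an identity of Conduch\'e \cite{Co}, and related actions on a semidirect product of $E$ and $L$ appear in work of Gohla and Faria Martins \cite{GFM}. For the opposite passage, from Gray functors to forms, see \cite{Wa}. For higher holonomy with other coefficients (crossed complexes, formal power series) see \cite{Ka,Ce}.

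Besides elementary facts on ordinary connections, listed in the Appendix, we quote one result: Conduch\'e's theorem that $L\to E$ is a crossed module. That $\Sc_3(M)$ and $\Cc(\Hc)$ are Gray 3-groupoids is established separately in \cite{FMP} and is presupposed by the statement of the theorem. We do not reprove it, and no step of our argument uses it, since every identity is proved for representatives.

\tableofcontents

\section{Lie 2-crossed modules and their connections}

\subsection{The axioms and the shifted 2-crossed module}

\begin{Definition}[Lie 2-crossed module]
A Lie 2-crossed module $\Hc$ consists of Lie group morphisms $L\xrightarrow{\de}E\xrightarrow{\pa}G$ with $\pa\de=1$, smooth left actions $\act$ of $G$ on $L$ and $E$ by automorphisms, and a smooth map $\{,\}\colon E\times E\to L$, the Peiffer lifting. The maps $\de$, $\pa$ and $\{,\}$ are $G$-equivariant, where $G$ acts on itself by conjugation. With the notation
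$$e\acs l=l\,\{\de(l)^{-1},e\},$$
the following hold for all $e,f,h\in E$ and $k,l\in L$:
\begin{enumerate}
\item $\de\{e,f\}=efe^{-1}\,(\pa e\act f)^{-1}$.
\item $\{\de l,\de k\}=lkl^{-1}k^{-1}$.
\item $\{ef,h\}=\{e,fhf^{-1}\}\,\big(\pa e\act\{f,h\}\big)$.
\item $\{e,fh\}=\{e,f\}\,\big((\pa e\act f)\acs\{e,h\}\big)$.
\item $\{\de l,e\}\{e,\de l\}=l\,(\pa e\act l)^{-1}$.
\end{enumerate}
\end{Definition}

Conduch\'e \cite{Co} proved (see also \cite{BG}) that $\acs$ is a left action of $E$ on $L$ by automorphisms which makes $\de$ a crossed module, that is:
$$\de(e\acs l)=e\,\de(l)\,e^{-1},\qquad \de k\acs l=klk^{-1}.$$
By equivariance of the lifting, $G$ acts on this crossed module by automorphisms. The definition of $\acs$ and axiom 5 can be rewritten as
\begin{equation}\label{liftdelta}
\{\de l,e\}=l\,(e\acs l)^{-1},\qquad \{e,\de l\}=(e\acs l)(\pa e\act l)^{-1}.
\end{equation}
In particular $\{1,e\}=\{e,1\}=1$.

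The crossed module relations show that the closed subgroup $Z=\ker\de$ is central in $L$ and stable under $E$. Hence
$$\Hc'=\big(Z\hookrightarrow L\xrightarrow{\de}E\big),$$
with $E$ acting by $\acs$ and with trivial Peiffer lifting, is a Lie 2-crossed module. Indeed, axiom 1 is the second crossed module relation, axioms 2 and 5 hold because $Z$ is central, and axioms 3 and 4 are trivial. We call $\Hc'$ the \emph{shift} of $\Hc$. Shifting again gives $\Hc''=(1\to Z\hookrightarrow L)$, with $L$ acting trivially on $Z$.

\subsection{The Peiffer lifting as a linear representation}

We keep the symbols $\de$, $\pa$, $\act$, $\acs$ for the induced maps and actions on the Lie algebras. For $e\in E$, let $P_e\colon\fe\to\fl$ be the derivative of $\{e,-\}$ at $1$. For $v,w\in\fe$ put $\{v,w\}=\frac{d}{dp}\big|_{0}P_{\exp(pv)}(w)$. This bilinear map is the mixed second derivative of the lifting at $(1,1)$, and the two derivatives may be taken in either order. Differentiating axiom 1 and (\ref{liftdelta}) gives, for $y\in\fl$:
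\begin{equation}\label{lin}
\begin{gathered}
\de\{v,w\}=[v,w]-\pa v\act w,\\
\{\de y,v\}=-v\acs y,\qquad \{v,\de y\}=v\acs y-\pa v\act y.
\end{gathered}
\end{equation}

\begin{Lemma}\label{Rep}
For all $e,f,h\in E$ we have Conduch\'e's identity
\begin{equation}\label{cocycle}
\{ef,h\}=\big(e\acs\{f,h\}\big)\{e,\pa f\act h\}.
\end{equation}
Consequently $E$ has a representation $R$ on $\fl\oplus\fe$, with derivative $r$, given by
\begin{align*}
R(e)(y,w)&=\big(e\acs y+P_e(w),\ \pa e\act w\big),\\
r(v)(y,w)&=\big(v\acs y+\{v,w\},\ \pa v\act w\big).
\end{align*}
\end{Lemma}
\begin{Proof}
Put $k=\{f,h\}$ and $h'=\pa f\act h$, so that $fhf^{-1}=\de(k)h'$. By axiom 4, the second crossed module relation and (\ref{liftdelta}),
$$\{e,\de(k)h'\}=\{e,\de k\}\,(\pa e\act k)\{e,h'\}(\pa e\act k)^{-1}=(e\acs k)\{e,h'\}(\pa e\act k)^{-1}.$$
Substituting this in axiom 3 gives (\ref{cocycle}). The derivative of (\ref{cocycle}) at $h=1$ is $P_{ef}(w)=e\acs P_f(w)+P_e(\pa f\act w)$, which says that $R(ef)=R(e)R(f)$.
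\end{Proof}

\subsection{The Gray 3-groupoid $\Cc(\Hc)$}\label{target}

We use the conventions of \cite{FMP}; see also \cite{KP}. There is one object, and the sets of 1-, 2- and 3-morphisms are $G$, $G\times E$ and $G\times E\times L$. Sources and targets are
$$(X,e)\colon X\to\pa(e)^{-1}X,\qquad (X,e,l)\colon (X,e)\to\big(X,\de(l)^{-1}e\big),$$
and the identities are $1$, $(X,1)$ and $(X,e,1)$. The 1-morphisms compose by multiplication. The whiskerings, the vertical composition and the upwards composition are
\begin{align*}
X\nat1(Y,e,l)&=(XY,\,X\act e,\,X\act l),\\
(Y,e,l)\nat1X&=(YX,e,l),\\
(X,e,l)\nat2(\pa(e)^{-1}X,f,k)&=\big(X,\,ef,\,(e\acs k)\,l\big),\\
(X,e,l)\nat3(X,\de(l)^{-1}e,k)&=(X,e,lk).
\end{align*}
For 2-morphisms, delete the last entries in the first three lines. The interchange 3-cell is
\begin{equation}\label{algint}
(X,e)\#(Y,f)=\Big(XY,\ e\,\big((\pa(e)^{-1}X)\act f\big),\ e\acs\{e^{-1},X\act f\}^{-1}\Big).
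\end{equation}

\subsection{Connections}

Bilinear operations are extended to forms by the exterior product, and the sign $\wedge$ is omitted; see the Appendix. We write $F_\w=d\w+\frac12[\w,\w]$ and $D_\w\beta=d\beta+\w\act\beta$. If $a$ is an $\fe$-valued 1-form and $\beta$ is $\fl$-valued, we write $D'_a\beta=d\beta+a\acs\beta$.

\begin{Definition}[$\Hc$-connection]
An $\Hc$-triple on a manifold $N$ consists of forms $\w\in\Ac^1(N,\fg)$, $m\in\Ac^2(N,\fe)$ and $\theta\in\Ac^3(N,\fl)$. Its 3-curvature is
$$\Theta=D_\w\theta+\{m,m\}.$$
It is an $\Hc$-connection if $F_\w=\pa m$ and $D_\w m=\de\theta$.
\end{Definition}

The sign in $\Theta$ is that of \cite{Wa,DS}, for which $\de\Theta=0$ on connections. The arXiv text of \cite{FMP} has the opposite sign, which does not affect the statement of Theorem \ref{Main}.

The \emph{gauge transform} of a triple by a smooth map $h\colon N\to G$ is
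$$\big(h\w h^{-1}-dh\,h^{-1},\ h\act m,\ h\act\theta\big).$$
By $G$-equivariance, this takes connections to connections and $\Theta$ to $h\act\Theta$.

An $\Hc'$-connection is the same as a triple of forms $A\in\Ac^1(N,\fe)$, $B\in\Ac^2(N,\fl)$, $C\in\Ac^3(N,\fl)$ such that
\begin{equation}\label{shifted}
F_A=\de B,\qquad D'_AB=C.
\end{equation}
Indeed $C$ then takes values in the Lie algebra of $Z$, because $\de C=dF_A+[A,F_A]=0$.

\section{Paths and tracks in a smooth manifold}\label{source}

This section recalls from \cite{FMP} the cells and the operations of $\Sc_3(M)$. Let $I=[0,1]$. The coordinates of $I^n$, for $n\leq4$, are called $t,s,x,u$, in this order. A map has rank $\leq k$ if its derivative has rank $\leq k$ everywhere.

\subsection{The three homotopy relations}

\begin{Definition}[$n$-path]
An $n$-path is a smooth map $I^n\to M$ which near each face is independent of the coordinate normal to that face, and which is constant on each of the faces $t=0$ and $t=1$.
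\end{Definition}

The restrictions to the faces where the $i$-th coordinate is $0$ or $1$ are written $\pa_i^-$ and $\pa_i^+$, and concatenation in the $i$-th coordinate is written $\nat{i}$. An $n$-path is regarded as a homotopy from its face $\pa_n^-$ to its face $\pa_n^+$. The constant homotopy at $\alpha$ is $\id(\alpha)$. A 3-path is \emph{good} if its faces $s=0,1$ are independent of $x$. More generally, we call it \emph{admissible} if these two faces have rank $\leq1$.

\begin{Definition}[Thin homotopies]\label{thin}
\mbox{}
\begin{enumerate}
\item A rank-1 homotopy is a 2-path of rank $\leq1$.
\item A laminated rank-2 homotopy is an admissible 3-path $H$ of rank $\leq2$ such that, for almost every $(s,x)$, at least one of the following holds:
\begin{enumerate}
\item for one choice of $\zeta\in\{s,x\}$, the vectors $\pa H/\pa t$ and $\pa H/\pa\zeta$ are linearly dependent for all $t$;
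\item for some non-zero $c_1,c_2\in\mathbb{R}$, we have $c_1\,\pa H/\pa s+c_2\,\pa H/\pa x=0$ for all $t$.
\end{enumerate}
\item A rank-3 homotopy with laminated boundary is a 4-path of rank $\leq3$ whose faces $x=0,1$ are laminated rank-2 homotopies, and whose faces $s=0,1$ are independent of $x$ and of rank $\leq1$.
\end{enumerate}
\end{Definition}

The objects of $\Sc_3(M)$ are the points of $M$. Its 1-, 2- and 3-morphisms, called tracks, are the classes of 1-paths, 2-paths and good 3-paths under these three relations.

We will prove invariance under a wider relation than the third. Say that a 4-path has \emph{laminated sides} if its four faces $s=0,1$ and $x=0,1$ are laminated rank-2 homotopies and its two ends $u=0,1$ are admissible. A 3-path of rank $\leq1$ is a laminated rank-2 homotopy, so the homotopies of item 3 have laminated sides.

\subsection{Compositions and interchange 3-tracks}\label{ops}

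Identities are represented by constant homotopies. The composition of 1-tracks is induced by $\nat1$. Whiskering by $[\g]$ is induced by $\nat1$ with $\id(\g)$ or $\id(\id(\g))$. For the other compositions a homotopy $H$ is inserted between the faces to be glued:
\begin{align*}
[\Ga]\nat2[\Ga']&=[\Ga\nat2H\nat2\Ga'],\\
[J]\nat2[J']&=[J\nat2\id(H)\nat2J'],\\
[J]\nat3[J']&=[J\nat3H\nat3J'].
\end{align*}
Here $H$ is a rank-1 homotopy in the first two lines and a laminated rank-2 homotopy in the third. The 3-path $J\nat3H\nat3J'$ is admissible but need not be good. It stands for a good 3-path joined to it by a 4-path of rank $\leq3$ with laminated sides, this being the relation by which such composites are compared in \cite{FMP}. This is why we treat the wider relation.

Let $\Ga$ and $\Ga'$ be 2-paths with $\pa_1^+\Ga=\pa_1^-\Ga'$, and write $\g_p=\Ga(-,p)$ and $\g'_q=\Ga'(-,q)$. Their interchange 3-track is represented by the good 3-path
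\begin{equation}\label{geomint}
(\Ga\#\Ga')(t,s,x)=\big(\g_{p(s,x)}\nat1\g'_{q(s,x)}\big)(t).
\end{equation}
Here $(p,q)\colon I^2\to I^2$ is a smooth map which, for each fixed $x$, runs along the three segments
\begin{equation}\label{stairs}
(0,0)\to(0,\rho(x))\to(1,\rho(x))\to(1,1),
\end{equation}
and $\rho\colon I\to I$ is smooth with $\rho(0)=0$ and $\rho(1)=1$. Our computation will apply to every choice of parametrisation making (\ref{geomint}) a 3-path.

\section{The holonomy Gray functor}

A strict Gray functor is a map of cells preserving boundaries, identities, compositions, whiskerings and interchange cells. One defined on $\Sc_3(M)$ is smooth if it takes smooth finite-dimensional families of paths to smooth families of cells. We can now state the theorem of \cite{FMP}.

\begin{Theorem}[Faria Martins--Picken]\label{Main}
Let $\Hc$ be a Lie 2-crossed module, let $M$ be a smooth manifold, and let $(\w,m,\theta)$ be an $\Hc$-connection on $M$. Then
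$$\Hol(\g)=g_\g,\qquad \Hol(\Ga)=\big(g_{\pa_2^-\Ga},\,e_\Ga\big),\qquad \Hol(J)=\big(\Hol(\pa_3^-J),\,l_J\big)$$
defines a smooth strict Gray functor $\Hol\colon\Sc_3(M)\to\Cc(\Hc)$.
\end{Theorem}

The elements $g_\g\in G$, $e_\Ga\in E$ and $l_J\in L$ are defined in \ref{iterate}, and the proof is completed in \ref{finish}.

\subsection{Integrating out one coordinate}

\subsubsection{Transgression}

Let $U$ be a cube, possibly a point. For a form $\beta$ on $I\times U$, let $\iota\beta$ be its contraction with $\pa/\pa t$, and let $\beta|_0$ and $\beta|_1$ be its restrictions to $t=0$ and $t=1$. Restriction of forms always means pull-back. Put $K\beta=\int_0^t\iota\beta\,dt'$. This is a form on $I\times U$ with no $dt$ component, and a dot will denote the $t$-derivative of such a form. The Poincar\'e homotopy formula states that
\begin{equation}\label{poincare}
\beta=dK\beta+Kd\beta\qquad\text{whenever }\beta|_0=0.
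\end{equation}

Let $(\w,m,\theta)$ be an $\Hc$-triple on $I\times U$. Define $\hat g\colon I\times U\to G$ by
$$\hat g^{-1}\frac{\pa\hat g}{\pa t}=\iota\w,\qquad \hat g|_0=1.$$
Let $(\tilde\w,\tilde m,\tilde\theta)$ be the gauge transform by $\hat g$, and $\tilde\Theta$ its 3-curvature. This is the temporal gauge: $\iota\tilde\w=0$. Put
$$a=K\tilde m,\qquad \tau=\tilde\theta+\{a,\tilde m\},\qquad b=-K\tau.$$

\begin{Definition}[Transgression]
The transgression of $(\w,m,\theta)$ is the following function and three forms on $U$:
$$(g;A,B,C)=\big(\hat g;\,a,\,b,\,K\tilde\Theta\big)\big|_1.$$
\end{Definition}

Explicitly, $\dot a=\hat g\act\iota m$ and
\begin{equation}\label{ABC}
A=\int_0^1\dot a\,dt,\qquad B=\int_0^1\big(\{a,\dot a\}-\hat g\act\iota\theta\big)\,dt,\qquad C=\int_0^1\hat g\act\iota\Theta\,dt.
\end{equation}
Transgression has three elementary properties.
\begin{enumerate}
\item[(T1)] It commutes with pull-back along smooth maps $U'\to U$.
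\item[(T2)] If $m$ and $\theta$ vanish, then so do $A$, $B$ and $C$.
\item[(T3)] If a triple is the concatenation in $t$ of two triples, indexed by $1$ and $2$, then
$$g=g_1g_2,\qquad A=A_1+g_1\act A_2,\qquad B=B_1+g_1\act B_2+\{A_1,g_1\act A_2\}.$$
\end{enumerate}
The first two are clear from the definition. For (T3), split the integrals (\ref{ABC}) at $t=1/2$ and rescale each half to $I$. On the second half $\hat g=g_1\hat g_2$, hence $a=A_1+g_1\act a_2$, and hence $\{a,\dot a\}=\{A_1,g_1\act\dot a_2\}+g_1\act\{a_2,\dot a_2\}$.

\subsubsection{Transgression takes connections to connections}

\begin{Lemma}\label{Key}
Let $(\w,m,\theta)$ be an $\Hc$-connection on $I\times U$. Suppose that $\w|_0=0$, and that $m$ and $\theta$ restrict to zero at both $t=0$ and $t=1$. Then $(A,B,C)$ is an $\Hc'$-connection on $U$. If also $\w|_1=0$, then
$$dg\,g^{-1}=-\pa A.$$
\end{Lemma}
\begin{Proof}
We work in the temporal gauge and drop the tildes. The forms $m$, $\theta$ and $\tau$ restrict to zero at both ends, and $\w|_0=0$ because $\hat g|_0=1$. We claim that on all of $I\times U$:
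\begin{equation}\label{three}
\w=\pa a,\qquad m=F_a-\de b,\qquad \tau=K\Theta-D'_ab.
\end{equation}
At $t=1$ the last two equations are (\ref{shifted}). If the original $\w$ restricts to zero at $t=1$, then its gauge transform restricts to $-dg\,g^{-1}$, and the first equation gives the remaining assertion. To prove (\ref{three}) we apply (\ref{poincare}) to $\w$, $m$ and $\tau$ in turn.

\emph{First equation.} Since $\iota\w=0$, the operator $K$ kills $\w$ and $[\w,\w]$. Thus $\w=Kd\w=KF_\w=\pa a$.

\emph{Second equation.} By the first equation and (\ref{lin}),
$$dm=\de\theta-\pa a\act m=\de\tau-[a,m].$$
Now $-\iota[a,m]=[a,\dot a]$ is the $t$-derivative of $\frac12[a,a]$. Therefore
$$m=dKm+Kdm=da-\de b+\tfrac12[a,a].$$

\emph{Third equation.} Let $\nabla=d+r(a)$ be the covariant derivative defined by $a$ in the representation of Lemma \ref{Rep}. Since $\pa a=\w$, we have $\nabla(0,m)=(\{a,m\},\de\theta)$. The $\fl$-component of $\nabla^2(0,m)=r(F_a)(0,m)$ is then
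$$D'_a\{a,m\}+\{a,\de\theta\}=\{F_a,m\}.$$
By (\ref{lin}) we have $\{a,\de\theta\}=D'_a\theta-D_\w\theta$. By the second equation and (\ref{lin}) we have $\{F_a,m\}=\{m,m\}-m\acs b$. So the displayed identity reads $D'_a\tau=\Theta-m\acs b$, that is,
$$d\tau=\Theta-(m\acs b+a\acs\tau).$$
Now $\iota(m\acs b+a\acs\tau)=\dot a\acs b+a\acs\dot b$ is the $t$-derivative of $a\acs b$. Therefore $\tau=dK\tau+Kd\tau=-db+K\Theta-a\acs b$.
\end{Proof}

\subsection{Holonomy in dimensions one, two and three}\label{iterate}

From now on $(\w,m,\theta)$ is an $\Hc$-connection on $M$. Given an $n$-path $\alpha$, with $n\leq4$, pull the connection back to $I^n$. Transgress in $t$ using $\Hc$, then in $s$ using $\Hc'$, and then in $x$ using $\Hc''$, stopping if the coordinates run out:
\begin{align*}
\alpha^*(\w,m,\theta)&\longmapsto(g;A,B,C)&&\text{on }I^{n-1},\\
(A,B,C)&\longmapsto(e;\lambda,\mu,0)&&\text{on }I^{n-2},\\
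(\lambda,\mu,0)&\longmapsto(l;\nu,0,0)&&\text{on }I^{n-3}.
\end{align*}
The entries shown as $0$ vanish for reasons of degree. Write $\iota_s$ and $\iota_x$ for the contractions with $\pa/\pa s$ and $\pa/\pa x$. The analogues of $\hat g$ in the last two steps are the solutions of
$$\hat e^{-1}\frac{\pa\hat e}{\pa s}=\iota_sA,\qquad \hat l^{-1}\frac{\pa\hat l}{\pa x}=\iota_x\lambda$$
with initial value $1$, and their final values are $e$ and $l$. Since $\Hc'$ has trivial lifting and $L$ acts trivially on $Z$, formula (\ref{ABC}) becomes
\begin{equation}\label{lmn}
\lambda=\int_0^1\hat e\acs\iota_sB\,ds,\qquad \mu=-\int_0^1\hat e\acs\iota_sC\,ds,\qquad \nu=\int_0^1\iota_x\mu\,dx.
\end{equation}

For a 1-path $\g$, a 2-path $\Ga$ or a 3-path $J$, the last function obtained is defined on a point. We denote its value by $g_\g$, $e_\Ga$ or $l_J$, respectively. By (T1), for any $n$-path the values of the functions $g$, $e$ and $l$ are the holonomies of its 1-, 2- and 3-dimensional slices.

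These are the holonomies of \cite{FMP}. In the notation used there, (\ref{ABC}) says that $A=\oint_\w m$ and $B=\oint_\w m*^{\{,\}}m-\oint_\w\theta$, and the differential equations for $\hat g$, $\hat e$ and $\hat l$ are the same.

\subsubsection{Boundaries: the Green and Stokes formulas}

An $n$-path is constant on the faces $t=0,1$, so Lemma \ref{Key} always applies to the first step. In particular $(A,B,C)$ is always an $\Hc'$-connection.

\begin{Proposition}[Non-abelian Green and Stokes theorems]\label{Boundary}
For a 2-path and for an admissible 3-path, respectively, we have
$$g(s)=\pa(\hat e(s))^{-1}g(0),\qquad e(x)=\de(\hat l(x))^{-1}e(0).$$
\end{Proposition}
\begin{Proof}
For a 2-path, Lemma \ref{Key} gives $dg\,g^{-1}=-\pa A=-\pa(\hat e^{-1}d\hat e)$, so $\pa(\hat e)g$ is constant. For an admissible 3-path, $m$ and $\theta$ pull back to zero on the faces $s=0,1$. By (T1) and (T2), $(A,B,C)$ restricts to zero at $s=0,1$. Lemma \ref{Key} for $\Hc'$ gives $de\,e^{-1}=-\de\lambda$, so $\de(\hat l)e$ is constant.
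\end{Proof}

\subsubsection{Invariance under thin homotopies}

\begin{Proposition}\label{Invariance}
\mbox{}
\begin{enumerate}
\item If $H$ is a rank-1 homotopy from $\g$ to $\g'$, then $e_H=1$ and $g_\g=g_{\g'}$.
\item If $H$ is a laminated rank-2 homotopy from $\Ga$ to $\Ga'$, then its form $B$ vanishes, $l_H=1$ and $e_\Ga=e_{\Ga'}$.
\item If $W$ is a 4-path from $J$ to $J'$ with laminated sides and of rank $\leq3$, then $l_J=l_{J'}$.
\end{enumerate}
\end{Proposition}
\begin{Proof}
1. Here $H^*m=0$, so $A=0$ and $e_H=1$. Apply Proposition \ref{Boundary}.

2. Here $H^*\theta=0$, so $B=\int_0^1\{a,\dot a\}\,dt$. Let $(s,x)$ satisfy (a) or (b) of Definition \ref{thin}. In both cases there is a non-zero tangent vector $\xi$ at $(s,x)$ with $(H^*m)(\pa/\pa t,\xi)=0$ for all $t$. Then $\dot a(\xi)=0$ and $a(\xi)=0$ for all $t$. So $\{a,\dot a\}$ is a 2-form on a plane with a non-zero vector in its kernel, and it vanishes. Thus $B=0$ almost everywhere, and by continuity everywhere. It follows that $\lambda=0$ and $l_H=1$. Apply Proposition \ref{Boundary}.

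3. Consider the $\Hc'$-connection $(A,B,C)$ of $W$ on the $(s,x,u)$-cube. The form $B$ restricts to zero on the four faces $s=0,1$ and $x=0,1$ by item 2, and so does $C$ for reasons of degree.

We first arrange that $A$ restricts to zero on the square $s=0$. (For the homotopies of Definition \ref{thin} it does so already.) On this square $F_A=\de B=0$, so the restriction of $A$ is $h^{-1}dh$ for some $h\colon I^2\to E$ with $h(0,0)=1$. Over each edge of the square, $W$ restricts to a 2-path of rank $\leq1$. Hence $A$ restricts to zero on the edges, and $h=1$ on them. Replace $(A,B,C)$ by its gauge transform by $(s,x,u)\mapsto h(x,u)$. This has the desired effect, preserves the vanishing statements for $B$ and $C$, and does not change the restrictions to $u=0,1$. So we still have $l(0)=l_J$ and $l(1)=l_{J'}$.

Lemma \ref{Key} for $\Hc'$ now shows that $(\lambda,\mu,0)$ is an $\Hc''$-connection on the $(x,u)$-square. By (\ref{lmn}) it restricts to zero at $x=0,1$. Lemma \ref{Key} for $\Hc''$ then gives
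\begin{equation}\label{dl}
dl\,l^{-1}=-\nu.
\end{equation}
Finally, $W$ has rank $\leq3$, so $W^*\Theta=0$. By (\ref{ABC}) and (\ref{lmn}), the forms $C$, $\mu$ and $\nu$ vanish. Hence $l$ is constant.
\end{Proof}

\subsubsection{Concatenations and whiskerings}

\begin{Proposition}\label{Composition}
Whenever the concatenations are defined:
\begin{enumerate}
\item $g_{\g\nat1\g'}=g_\g g_{\g'}$. Right whiskering by $\g$ leaves $e_\Ga$ and $l_J$ unchanged. Left whiskering by $\g$ replaces them with $g_\g\act e_\Ga$ and $g_\g\act l_J$.
\item $e_{\Ga\nat2\Ga'}=e_\Ga e_{\Ga'}$, and $l_{J\nat2J'}=\big(e_{\pa_3^-J}\acs l_{J'}\big)\,l_J$ for admissible $J$ and $J'$.
\item $l_{J\nat3J'}=l_Jl_{J'}$.
\end{enumerate}
\end{Proposition}
\begin{Proof}
The formulas for $g_{\g\nat1\g'}$, $e_{\Ga\nat2\Ga'}$ and $l_{J\nat3J'}$ are the first equation of (T3) for $\Hc$, $\Hc'$ and $\Hc''$.

By (T1), a whisker has constant $g=g_\g$ and has $A=B=0$. By (T3), right whiskering leaves $(A,B)$ unchanged and left whiskering replaces it with $(g_\g\act A,g_\g\act B)$. The holonomies $e_\Ga$ and $l_J$ are built from $(A,B)$ using only the crossed module $L\to E$, on which $g_\g$ acts by an automorphism. This proves item 1.

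For $J\nat2J'$, the second equation of (T3) for $\Hc'$ is $\lambda=\lambda_1+e_1\acs\lambda_2$. Put $k(x)=\big(e_1(0)\acs\hat l_2(x)\big)\,\hat l_1(x)$. The second crossed module relation and Proposition \ref{Boundary} give
$$k^{-1}dk=\big(\de(\hat l_1)^{-1}e_1(0)\big)\acs\lambda_2+\lambda_1=e_1\acs\lambda_2+\lambda_1=\lambda.$$
Since $k(0)=1$, we have $k=\hat l$. Evaluate at $x=1$.
\end{Proof}

\subsubsection{Interchange cells}

\begin{Proposition}\label{Interchange}
Let $\Ga$ and $\Ga'$ be 2-paths with $\pa_1^+\Ga=\pa_1^-\Ga'$, and put $X=g_{\pa_2^-\Ga}$. Then
$$l_{\Ga\#\Ga'}=e_\Ga\acs\{e_\Ga^{-1},X\act e_{\Ga'}\}^{-1}.$$
\end{Proposition}
\begin{Proof}
Let $\ep(p)$ and $f(q)$ be the functions $\hat e$ of $\Ga$ and $\Ga'$, and put $h=X\act f$. Define $v(p)$, $w(q)$ and $\bar w(p,q)$ in $\fe$ by
$$\ep^{-1}d\ep=v\,dp,\qquad h^{-1}dh=w\,dq,\qquad \bar w=\pa(\ep)^{-1}\act w.$$
Apply (T3) to the 3-path $(t,p,q)\mapsto(\g_p\nat1\g'_q)(t)$. Each half depends on only one of $p$ and $q$, so $B_1=B_2=0$. Also $g_1=\pa(\ep)^{-1}X$ by Proposition \ref{Boundary}. Hence
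$$A=v\,dp+\bar w\,dq,\qquad B=\{v,\bar w\}\,dp\wedge dq.$$
By (T1), the forms of $\Ga\#\Ga'$ are the pull-backs of these under the map $(p,q)$ of (\ref{geomint}).

On the first and last segments of (\ref{stairs}), the function $p(s,x)$ takes its extreme values, so $dp=0$ and there is no contribution to $\lambda$. On the first segment $A=h^{-1}dh$, and on the middle one $A=\ep^{-1}d\ep$. So $\hat e=h(q)\ep(p)$ on the middle segment, and with $q=\rho(x)$ formula (\ref{lmn}) gives
$$\lambda=h(q)\acs\Big(\int_0^1\ep\acs\{v,\bar w\}\,dp\Big)\,dq.$$
The $p$-derivative of $\bar w$ is $-\pa(v)\act\bar w$, so by Lemma \ref{Rep}
$$\frac{\pa}{\pa p}\Big(R(\ep)(0,\bar w)\Big)=R(\ep)\big(\{v,\bar w\},0\big)=\big(\ep\acs\{v,\bar w\},0\big).$$
Integrating the $\fl$-component, we obtain
$$\lambda=h\acs P_{e_\Ga}\big(\pa(e_\Ga)^{-1}\act w\big)\,dq.$$

Now put $k(q)=\{e_\Ga,\pa(e_\Ga)^{-1}\act h(q)\}$. Axiom 4 gives
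$$k(q)^{-1}k(q')=h(q)\acs\big\{e_\Ga,\ \pa(e_\Ga)^{-1}\act\big(h(q)^{-1}h(q')\big)\big\}.$$
Differentiating at $q'=q$ shows that $\lambda=k^{-1}dk$, where again $q=\rho(x)$. As $k(0)=1$, it follows that $l_{\Ga\#\Ga'}=k(1)$. Identity (\ref{cocycle}) for the product $e_\Ga e_\Ga^{-1}$ reads $1=\big(e_\Ga\acs\{e_\Ga^{-1},h(1)\}\big)\,k(1)$, and $h(1)=X\act e_{\Ga'}$.
\end{Proof}

\subsection{Conclusion of the proof of Theorem \ref{Main}}\label{finish}

The map $\Hol$ is well defined on tracks by Proposition \ref{Invariance}. For the last entry of each cell this is the statement of the proposition. For the earlier entries, apply it to the face $s=0$ of a laminated rank-2 homotopy and to the face $x=0$ of a 4-path with laminated sides. The same argument shows that $\Hol(J\nat3H\nat3J')$ equals the value of $\Hol$ on any good 3-path for which this composite stands.

Proposition \ref{Boundary}, at $s=1$ and at $x=1$, says that $\Hol$ preserves targets, and sources are preserved by definition.

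A constant 1-path has $g=1$, the 2-path $\id(\g)$ is a rank-1 homotopy, and the 3-path $\id(\Ga)$ is a laminated rank-2 homotopy. By items 1 and 2 of Proposition \ref{Invariance}, identities are preserved, and the pieces $H$ and $\id(H)$ inserted in \ref{ops} are sent to identities. Proposition \ref{Composition} therefore gives exactly the composition and whiskering rules of \ref{target}.

The third entry of $\Hol(\Ga\#\Ga')$ agrees with (\ref{algint}) by Proposition \ref{Interchange}. The first is $g_{\g_0}g_{\g'_0}$. The second is the transport of $A$ along $(0,0)\to(1,0)\to(1,1)$ in the proof of that proposition, namely $e_\Ga\,\big((\pa(e_\Ga)^{-1}X)\act e_{\Ga'}\big)$. These also agree with (\ref{algint}).

Finally, $g_\g$, $e_\Ga$ and $l_J$ are obtained by finitely many integrations over $I$ and solutions of ordinary differential equations. Both operations preserve smooth dependence on parameters, so $\Hol$ is smooth.\ \rule{0.5em}{0.5em}

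\section{An application: holonomy and 3-curvature}

The same argument recovers a relation between holonomy and 3-curvature found in \cite{FMP}.

\begin{Corollary}
Let $W$ be a 4-path, of any rank, whose faces $s=0,1$ have rank $\leq1$ and whose faces $x=0,1$ are laminated rank-2 homotopies. Let $l(u)$ be the holonomy of the 3-path $W(-,-,-,u)$. Then
$$\frac{dl}{du}\,l^{-1}=\int_{I^3}\hat e\acs\Big(\hat g\act\Theta\Big(\frac{\pa W}{\pa t},\frac{\pa W}{\pa s},\frac{\pa W}{\pa x},\frac{\pa W}{\pa u}\Big)\Big)\,dt\,ds\,dx.$$
In particular, $l$ is constant if $\Theta=0$.
\end{Corollary}
\begin{Proof}
The 4-path $W$ has laminated sides, and the proof of (\ref{dl}) did not use the rank of $W$. The gauge transformation in that proof is trivial here, because $A$ restricts to zero at $s=0$. Substitute (\ref{lmn}) and (\ref{ABC}) in (\ref{dl}).
\end{Proof}

\section{Appendix: Vector valued forms and ordinary connections}

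We write $\Ac^k(N,V)$ for the space of $k$-forms on $N$ with values in a vector space $V$. A bilinear map $(v,w)\mapsto v*w$ is extended to forms by
$$(\alpha\otimes v)*(\beta\otimes w)=(\alpha\wedge\beta)\otimes(v*w).$$
Both $d$ and $\iota$ are graded derivations of this product. The form $\frac12[\w,\w]$ takes the value $[\w(\xi),\w(\eta)]$ on a pair of vectors $\xi,\eta$; it is the form denoted $[\w,\w]$ in \cite{FMP}.

To check (\ref{poincare}), write $\beta=\beta_0+dt\wedge\beta_1$ with $\beta_0$ and $\beta_1$ free of $dt$, and let $d_U$ be the exterior derivative along $U$. Then
$$dK\beta=dt\wedge\beta_1+\int_0^td_U\beta_1\,dt',\qquad Kd\beta=\beta_0-\beta|_0-\int_0^td_U\beta_1\,dt'.$$

Expressions such as $h^{-1}dh$, $dh\,h^{-1}$ and $h\w h^{-1}$ denote pulled-back Maurer--Cartan forms and the adjoint action; no group is assumed to be a matrix group. We use the following standard facts about a 1-form $\w$ with values in the Lie algebra of a Lie group; see \cite[Chapter II]{KN}.
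\begin{enumerate}
\item The parallel transport equation has a unique solution on all of $I$ for each initial value, depending smoothly on parameters.
\item The curvature $F_\w$ and the covariant derivative in any representation are gauge covariant. The square of the covariant derivative is the action of $F_\w$, and $dF_\w+[\w,F_\w]=0$.
\item If $F_\w=0$ on a square, then $\w=h^{-1}dh$ for a smooth group valued function $h$, whose value at one point may be prescribed.
\end{enumerate}

\end{document}
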